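\documentclass[reqno]{amsart}
\usepackage[a4paper,hmarginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newtheorem*{thmf}{Theorem F}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rmH}{\mathrm{H}}
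\newcommand{\cts}{\mathrm{cts}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\gr}{gr}

\title{The filtration by powers as a d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthel and Pstr\k{a}gowski proved that the Adams spectral sequence based on Morava $K$-theory converges, and that at large primes it comes from the powers of the maximal ideal of the Lubin--Tate ring. We give short proofs, which use neither the structure of $K_*K$ nor an algebraic model for $E$-local spectra, and which improve the bound from $2p-2>n^2+n+1$ to $2p-2>n^2+1$. We also shorten their calculation of derived functors of completion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note has two parts. In the first, we reprove the main result of Barthel and Pstr\k{a}gowski \cite{BP}, which establishes convergence of the Adams spectral sequence based on Morava $K$-theory and describes it in terms of the filtration by powers. In the second, we treat their results on the homology of the $K$-local sphere. Our theorems are lettered as theirs are.

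\subsection*{Main results}
Let $E$ be a Lubin--Tate spectrum of height $n\geq 1$ at a prime $p$, and let $\fm\subseteq E_0$ be the maximal ideal. Let $K$ be a Morava $K$-theory, that is, an $\mathbf{E}_1$-$E$-algebra with $K_*=E_*/\fm$. Since $K$ plays the role of the residue field of $E$, one expects descent along $K$ to behave like $\fm$-adic completion. The main result of \cite{BP} confirms this in three steps, the first of which is convergence.

\begin{thma}
For every spectrum $X$, the $K$-based Adams spectral sequence
\[
\Ext^{s,t}_{K_*K}(K_*,K_*X)\Longrightarrow \pi_{t-s}L_KX
\]
converges conditionally. If $X$ is $K$-locally dualizable, it converges completely.
\end{thma}

Our argument for conditional convergence is the one in \cite{BP}. Complete convergence is deduced there from finiteness of the $E_2$-term, by way of an extension of Hopf algebroids and its Cartan--Eilenberg spectral sequence. We observe instead that each stage of the Adams tower is a retract of its tensor product with a finite complex of type at least $n$. The Mittag-Leffler condition follows without any knowledge of the $E_2$-term.

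The second step compares the Adams spectral sequences based on $K$ and on $E$, in the framework of Miller \cite{Mil}. We write $E^\vee_*X=\pi_*L_K(E\otimes X)$ and, as in \cite{BP}, assume that this module is \emph{pro-free}: the $\fm$-adic completion of a free module.

\begin{thmb}
If $E_*^\vee X$ is pro-free, the $K$-local Miller square of $(E,K)$ exists and has the form
\[
\begin{tikzcd}[column sep=tiny]
& \Ext_{E_*^\vee E}(E_*,\bigoplus_k \fm^kE_*^\vee X/\fm^{k+1}E_*^\vee X)
\arrow[dl,Rightarrow,"\textnormal{May}"'] \arrow[dr,Rightarrow,"\textnormal{Mahowald}"] & \\
\Ext_{E_*^\vee E}(E_*,E_*^\vee X) \arrow[dr,Rightarrow,"E\textnormal{-Adams}"'] & &
\Ext_{K_*K}(K_*,K_*X) \arrow[dl,Rightarrow,"K\textnormal{-Adams}"] \\
& \pi_*L_KX, &
\end{tikzcd}
\]
where the May spectral sequence is that of the $\fm$-adic filtration.
\end{thmb}

The third step identifies two sides of this square when the prime is large.

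\begin{thmc}
Suppose that $2p-2>n^2+1$. From its second page on, the $K$-based Adams spectral sequence of the sphere has an additional grading which makes it isomorphic to the May spectral sequence
\[
\textstyle\Ext_{E_*^\vee E}(E_*,\bigoplus_k\fm^kE_*/\fm^{k+1}E_*)\Longrightarrow \Ext_{E_*^\vee E}(E_*,E_*).
\]
\end{thmc}

In \cite{BP} this is proved for $2p-2>n^2+n+1$, so that the cases $(n,p)=(3,7)$ and $(4,11)$, for instance, are not covered. That proof transports the spectral sequence along the algebraicity theorem for $E$-local spectra, and then compares several towers in the derived category of comodules. We stay in spectra and use the d\'ecalage
\[
F^wX=\Tot\tau_{\geq w}(K^{\otimes\bullet+1}\otimes X)
\]
of the $K$-Adams tower. For formal reasons, $F^w$ satisfies descent along $S^0\to E$. An induction on the generators of $\fm$ shows that on the terms of the $E$-resolution it is the filtration by powers (Proposition~\ref{prop:key}). This gives Theorem~B. At large primes, the descent spectral sequence has at most one nonzero group in each stem, which gives Theorem~C.

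The functor $F^w$ goes back to Deligne's d\'ecalage, in the form due to Levine \cite{Lev}; see also \cite{Ant}. Its analogue for $MU$ is studied in \cite{GIKR}, and the exactness property we need is familiar from there and from synthetic spectra \cite{Pst}. The idea of combining two Adams resolutions is Miller's. Proposition~\ref{prop:key} is a form of a calculation of Baker--Lazarev \cite{BL} and W\"uthrich \cite{Wut}, who work relative to a base ring spectrum. The case of flat $E$-modules is proved in \cite[\S8]{BP} from Hopkins and Lurie's computation of the cohomology of $\pi_*(K\otimes_EK)$.

For the remaining results, let $E$ be associated to the Honda formal group over $\F_{p^n}$, and let $\G_n$ be the extended Morava stabilizer group. We let $\G_n$ act on the uncompleted cooperations $E_*E=\pi_*(E\otimes E)$ through the left factor. We give $E_tE$ the finest topology which restricts to the $\fm$-adic one on every finitely generated left $E_0$-submodule, and we write $\varprojlim^s_{E_*E}$ for the derived limits in $E_*E$-comodules.

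\begin{thmd}
There are canonical isomorphisms $\rmH^s_\cts(\G_n,E_*E)\cong\varprojlim^s_{E_*E}E_*/\fm^k$. These groups form the second page of a spectral sequence of comodules
\[
\rmH^s_\cts(\G_n,E_tE)\Longrightarrow E_{t-s}(L_KS^0),
\]
which converges completely and collapses at a finite page with a horizontal vanishing line.
\end{thmd}

\begin{thme}
At every prime and height, $\varprojlim_{E_*E}E_*/\fm^k\cong E_*\otimes_\Z\Z_p$.
\end{thme}

\begin{thmf}
If $n=1$, then $\rmH^s_\cts(\G_1,E_*E)$ is $E_*\otimes_\Z\Z_p$ for $s=0$, is $E_*\otimes_\Z\Q_p$ for $s=1$, and vanishes otherwise.
\end{thmf}

The spectral sequence of Theorem~D originates in unpublished work of Hopkins and Sadofsky; see also \cite{Pet}. We obtain all three statements by applying $E$-homology to the $K$-local $E$-resolution of the sphere.

\subsection*{Outline of document}
Section~\ref{sec:rec} collects the results we quote. Theorems A, B and C are proved in Sections~\ref{sec:conv}, \ref{sec:dec} and \ref{sec:large}, and Theorems D, E and F in Sections~\ref{sec:lim} and~\ref{sec:comp}. No result of \cite{BP} is assumed. We do not revisit the auxiliary results of that paper, such as those on Milnor modules, on the Cartan--Eilenberg spectral sequence, or on limits of arbitrary towers.

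\section{Notation and recollections}\label{sec:rec}

\begin{notation}
Spectra are $p$-local, and $L=L_K$. We fix a regular sequence $x_1,\dots,x_n$ generating $\fm$, and put $\fm^k=E_0$ for $k\leq0$. For a ring spectrum $R$, we write $\ol R$ for the fibre of $S^0\to R$. Powers of spectra are tensor powers.
\end{notation}

We need only two properties of $K$, apart from the fact that $K_*$ is a graded field.

\begin{lemma}\label{lem:K}
There is an equivalence of $E$-modules $K\simeq E/x_1\otimes_E\dots\otimes_EE/x_n$. For any $E$-module $N$ and any $x\in\fm$, the map $x\colon N\to N$ is zero on $K$-homology.
\end{lemma}

\begin{proof}
The unit $E\to K$ extends over each $E/x_i$. The product of these extensions is an isomorphism on homotopy, since the sequence is regular.

The group $K_*N$ is a module over $E_0E$ on which $\eta_L(\fm)$ acts as zero. As $\fm$ is the invariant ideal $(p,v_1,\dots,v_{n-1})$, the ideals generated by $\eta_L(\fm)$ and $\eta_R(\fm)$ coincide.
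\end{proof}

The following facts are standard.

\begin{enumerate}
\item[(R1)] A spectrum $Y$ is \emph{$R$-nilpotent} if it lies in the thick $\otimes$-ideal generated by $R$. This holds if and only if $\ol R^{\,r}\otimes Y\to Y$ is null for some $r$. Moreover, the tower $\Tot_{s-1}(R^{\bullet+1}\otimes Y)$ is the cofibre of $\ol R^{\,s}\otimes Y\to Y$, for any $Y$ \cite[\S2]{Mat}.

\item[(R2)] Every $E$-local spectrum, and hence every $K$-local one, is $E$-nilpotent. This is the theorem of Hopkins and Ravenel \cite[Chapter 8]{Rav}.

\item[(R3)] Put $C^\bullet(X)=\pi_*L(E^{\bullet+1}\otimes X)$. If $E_*^\vee X$ is pro-free, then so is each $C^a(X)$, and $C^\bullet(X)$ is the completed cobar complex, with cohomology $\Ext_{E^\vee_*E}(E_*,E_*^\vee X)$. In particular, $C^a=C^a(S^0)$ is the completion of the flat module $\pi_*E^{a+1}$. For the Honda formal group and $E_*^\vee X$ finitely generated, $C^\bullet(X)$ is naturally the complex $\Map_\cts(\G_n^\bullet,E^\vee_*X)$ of continuous cochains \cite{DH,BH}.

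\item[(R4)] If $X$ is a dualizable $K$-local spectrum and $V$ is a finite spectrum of type at least $n$, then each $\pi_d(V\otimes X)$ is finite \cite[\S8]{HS99}. Indeed, for the Honda formal group, $E^\vee_*(V\otimes X)$ is degreewise finite, hence so is its $\G_n$-cohomology \cite{Laz}, and (R2) gives a horizontal vanishing line in the $E$-Adams spectral sequence.
\end{enumerate}

\part{The $K$-based Adams spectral sequence}

\section{Convergence}\label{sec:conv}

In this section we prove Theorem~A. Let $T_s$ be the cofibre of $\ol K^{\,s}\to S^0$. It is $K$-nilpotent, being a finite extension of the spectra $K\otimes\ol K^{\,i}$. The $K$-based Adams spectral sequence is that of the tower $T_s\otimes X$. Replacing $X$ by $LX$ does not change this tower, so we assume that $X$ is $K$-local.

The next two lemmas say that $K$ and a finite complex of type $n$ are each nilpotent with respect to the other, in a suitable sense.

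\begin{lemma}\label{lem:nil}
If $V$ is finite of type at least $n$, then $V\otimes X$ is $K$-nilpotent.
\end{lemma}

\begin{proof}
By (R2), it suffices to treat $M=E\otimes V$. The ring $E_0(V\otimes DV)$ of $E$-linear self-maps of $M$ is $\fm$-power torsion, so there is a $k$ such that every $x_i^k\colon M\to M$ is null. Thus $M$ is a retract of $M\otimes_EE/x_1^k\otimes_E\dots\otimes_EE/x_n^k$. By Lemma~\ref{lem:K}, this is a finite extension of copies of $M\otimes_EK\simeq V\otimes K$.
\end{proof}

\begin{lemma}\label{lem:split}
For each $s$, there are a finite spectrum $V$ of type at least $n$ and a map $S^0\to V$ such that $T_s\to T_s\otimes V$ is a split monomorphism.
\end{lemma}

\begin{proof}
Let $W$ be finite of type $n$, and consider the ring spectrum $R=W\otimes DW$. Since $K\otimes R\neq0$, the unit $K\to K\otimes R$ is a nonzero map of $K$-modules, and so it splits. Hence $K$ is $R$-nilpotent, and therefore so is $T_s$. By (R1), the map $T_s\otimes\ol R^{\,r}\to T_s$ is null for some $r$. Take $V$ to be the cofibre of $\ol R^{\,r}\to S^0$, which is a finite extension of the spectra $R\otimes\ol R^{\,i}$.
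\end{proof}

\begin{proof}[Proof of Theorem A]
Conditional convergence means that the fibre $Y=\varprojlim_s\ol K^{\,s}\otimes X$ of the map $X\to\varprojlim_sT_s\otimes X$ vanishes. This fibre is $K$-local. If $W$ is finite of type $n$, then
\[
Y\otimes W\simeq\textstyle\varprojlim_s\ol K^{\,s}\otimes W\otimes X=0
\]
by Lemma~\ref{lem:nil} and (R1). The K\"unneth isomorphism gives $K_*Y=0$, so $Y=0$.

Now let $X$ be dualizable. Fix $s$ and choose $V$ as in Lemma~\ref{lem:split}. By Lemma~\ref{lem:nil}, the map $\ol K^{\,s+r}\otimes V\otimes X\to\ol K^{\,s}\otimes V\otimes X$ is null for large $r$. For such $r$, the image of the right vertical map in
\[
\begin{tikzcd}
\pi_d(T_{s+r}\otimes X)\arrow[r]\arrow[d] & \pi_d(T_{s+r}\otimes V\otimes X)\arrow[d]\\
\pi_d(T_s\otimes X)\arrow[r,hook] & \pi_d(T_s\otimes V\otimes X)
\end{tikzcd}
\]
maps to zero in $\pi_{d-1}(\ol K^{\,s}\otimes V\otimes X)$. It therefore lies in the image of $\pi_d(V\otimes X)$, which is finite by (R4). The bottom map is injective, so the left vertical map has finite image too. These images thus stabilize as $r$ grows.

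A class in $E_1^{s-1,*}$ survives to $E_{r+1}$ exactly when its image in $\pi_*(T_s\otimes X)$ lifts to $\pi_*(T_{s+r}\otimes X)$. So only finitely many nonzero differentials leave any given bidegree, and only finitely many can enter it. Hence $\varprojlim^1_rE_r^{s,t}=0$ for all $s$ and $t$, which is Bousfield's criterion for complete convergence \cite[Proposition 6.3]{Bou}.
\end{proof}

\section{D\'ecalage and the Miller square}\label{sec:dec}

In this section we identify the d\'ecalage of the Adams tower on suitable $E$-modules, and deduce Theorem~B.

\begin{construction}\label{con:dec}
For a spectrum $X$ and $w\in\Z$, put
\[
F^wX=\Tot\tau_{\geq w}(K^{\bullet+1}\otimes X),\qquad \gr^wX=F^wX/F^{w+1}X.
\]
These depend only on $LX$, and Theorem~A gives natural maps $F^wX\to LX$. We have
\[
\pi_{w-s}\gr^wX=\rmH^s\pi_w(K^{\bullet+1}\otimes X)=\Ext^{s,w}_{K_*K}(K_*,K_*X).
\]
The spectral sequence of a cosimplicial spectrum agrees, from the second page on, with that of the tower obtained by totalizing its connective covers \cite[Proposition 6.3]{Lev}, \cite{Ant}. Thus the exact couple $(\pi_*F^wX,\pi_*\gr^wX)$ gives the $K$-based Adams spectral sequence from $E_2$ on.

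The image of $\pi_dF^{d+s}X$ in $\pi_dLX$ is the subgroup of Adams filtration at least $s$, that is, the kernel of the map to $\pi_d\Tot_{s-1}$. Indeed, $\Tot_{s-1}\tau_{\geq d+s}$ has homotopy in degrees above $d$, while the fibre of $\Tot\tau_{<d+s}\to\Tot_{s-1}\tau_{<d+s}$ has homotopy in degrees below $d$.
\end{construction}

\begin{lemma}\label{lem:formal}
The functors $F^w$ have the following properties.
\begin{enumerate}
\item The map $\pi_dF^wX\to\pi_dLX$ is an isomorphism for $w\leq d$.
\item If $X$ is a $K$-module, then $F^wX\simeq\tau_{\geq w}X$.
\item For any $X$, we have $F^wX\simeq\Tot F^w(E^{\bullet+1}\otimes X)$.
\item If $N$ is a $K$-local $E$-module and $x\in\fm$, there is a map of cofibre sequences
\[
\begin{tikzcd}
F^{w-1}N\arrow[r]\arrow[d] & F^wN\arrow[r]\arrow[d] & F^w(N/x)\arrow[d]\\
N\arrow[r,"x"] & N\arrow[r] & N/x.
\end{tikzcd}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
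The cofibre of $F^wX\to LX$ is $\Tot\tau_{<w}(K^{\bullet+1}\otimes X)$, which has homotopy in degrees below $w$. This gives (1).

If $Y$ is a module over an $\mathbf E_1$-ring $R$, the augmented cosimplicial spectrum $Y\to R^{\bullet+1}\otimes Y$ is split. It therefore remains a limit diagram after applying any functor, in particular $\tau_{\geq w}$. Taking $R=K$ gives (2). Taking $R=E$ and $Y=K^{b+1}\otimes X$, and then totalizing over $b$, gives (3).

By Lemma~\ref{lem:K}, the cofibre sequence $N\to N/x\to\Sigma N$ is short exact on $K$-homology. Since $K^{b+1}$ is a sum of shifts of $K$, it is short exact on homotopy after tensoring with $K^{b+1}$. Connective covers preserve such cofibre sequences, so
\[
F^wN\to F^w(N/x)\to F^w(\Sigma N)\simeq\Sigma F^{w-1}N
\]
is a cofibre sequence mapping to the original one. Rotating it gives (4).
\end{proof}

We now come to the key step.

\begin{proposition}\label{prop:key}
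Let $M$ be a $K$-local $E$-module such that $x_1,\dots,x_n$ is a regular sequence on $\pi_*M$. For all $d$ and $w$, the map $\pi_dF^wM\to\pi_dM$ is injective, with image $\fm^{w-d}\pi_dM$.
\end{proposition}

\begin{proof}
We prove the conclusion for $M_i=M/(x_1,\dots,x_i)$ by descending induction on $i$. As $M_n\simeq K\otimes_EM$ is a $K$-module, the case $i=n$ is Lemma~\ref{lem:formal}(2).

Put $N=M_{i-1}$ and $x=x_i$, and assume the conclusion for $N/x=M_i$. Fix $d$. We argue by induction on $w$, the case $w\leq d$ being Lemma~\ref{lem:formal}(1). For $w>d$, Lemma~\ref{lem:formal}(4) gives a diagram with exact rows
\[
\begin{tikzcd}
& \pi_dF^{w-1}N\arrow[r]\arrow[d,hook] & \pi_dF^wN\arrow[r]\arrow[d] & \pi_dF^w(N/x)\arrow[d,hook]\\
0\arrow[r] & \pi_dN\arrow[r,"x"] & \pi_dN\arrow[r] & \pi_d(N/x)\arrow[r] & 0.
\end{tikzcd}
\]
By the two inductive hypotheses, the outer vertical maps are injective, with images $\fm^{w-d-1}\pi_dN$ and $\fm^{w-d}\pi_d(N/x)$. Hence the middle one is injective, and we regard it as an inclusion.

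The left square exists with any element of $\fm$ in place of $x$, so $\fm^{w-d}\pi_dN\subseteq\pi_dF^wN$. Conversely, let $z\in\pi_dF^wN$. Its image in $\pi_d(N/x)$ lies in $\fm^{w-d}\pi_d(N/x)$. After subtracting an element of $\fm^{w-d}\pi_dN$, we may assume that this image is zero. Then $z$ vanishes in $\pi_dF^w(N/x)$, so that $z\in x\fm^{w-d-1}\pi_dN\subseteq\fm^{w-d}\pi_dN$.
\end{proof}

Suppose that $E_*^\vee X$ is pro-free. By (R3), the proposition applies to each $L(E^{a+1}\otimes X)$. Writing $C^\bullet_j(X)$ for the part of $C^\bullet(X)$ in internal degree $j$, we get
\begin{equation}\label{eq:powers}
\pi_jF^{j+k}(E^{\bullet+1}\otimes X)=\fm^kC^\bullet_j(X),\qquad
\pi_j\gr^{j+k}(E^{\bullet+1}\otimes X)=\fm^kC^\bullet_j(X)/\fm^{k+1}C_j^\bullet(X).
\end{equation}
These are identifications of cosimplicial groups, because $F^w\to L$ is natural for all maps of spectra.

\begin{proof}[Proof of Theorem B]
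Miller's construction \cite{Mil} requires an $E$-Adams resolution of $X$ such that the $K$-Adams spectral sequence of each term converges and collapses at $E_2$. The May spectral sequence is then obtained by giving the homotopy of the resolution its $K$-Adams filtration. The Mahowald spectral sequence is obtained by applying the $K$-Adams $E_2$-term to the resolution.

We use the standard resolution, which is the normalization of $L(E^{\bullet+1}\otimes X)$, so that its terms are retracts of the spectra $L(E^{a+1}\otimes X)$. By \eqref{eq:powers}, the maps $F^{w+1}\to F^w$ are injective on the homotopy of these spectra. Their $K$-Adams spectral sequences therefore collapse at $E_2$, and converge completely since they converge conditionally. By \eqref{eq:powers} and Construction~\ref{con:dec}, the $K$-Adams filtration on the cobar complex $C^\bullet(X)$ is the $\fm$-adic one. This identifies both the top of the square and the May spectral sequence.
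\end{proof}

\section{Large primes}\label{sec:large}

In this section we prove Theorem~C. Put $q=2p-2$, assume that $q>n^2+1$, and abbreviate $\fm^kC_j^\bullet/\fm^{k+1}C_j^\bullet$ to $\gr^kC_j$. The May spectral sequence of the sphere comes from the exact couple formed by the groups $\rmH^a(\fm^kC_j)$ and $\rmH^a(\gr^kC_j)$. We first recall the classical sparseness of these groups.

\begin{lemma}\label{lem:sparse}
The groups $\rmH^a(\gr^kC_j)$ and $\rmH^a(\fm^kC_j)$ vanish unless $q\mid j$ and $0\leq a\leq n^2$.
\end{lemma}

\begin{proof}
The first group is $\Ext^{a,j}_{E_*E}(E_*,\fm^kE_*/\fm^{k+1}E_*)$. The category of $E_*E$-comodules is independent of the choice of $E$, compatibly with base change from $BP_*BP$-comodules \cite[Theorem C]{HS05}. So we may use the Honda formal group, and the group becomes $\rmH^a_\cts(\G_n,\fm^kE_j/\fm^{k+1}E_j)$.

Our assumption implies that $p-1>n$. Thus the compact $p$-adic Lie group $\G_n$, of dimension $n^2$, has no $p$-torsion, and so its $p$-cohomological dimension is $n^2$ \cite{Laz,Ser}. The central subgroup $\F_p^\times$ acts on $E_{2i}$ by the $i$-th power of a faithful character, so the cohomology vanishes unless $(p-1)\mid i$. In odd degrees, $E_j=0$.

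Finally, suppose that $\rmH^a(\gr^lC_j)=0$ for all $l$. A cocycle in $\fm^kC^a_j$ is then the coboundary of a series $\sum_{l\geq k}y_l$ with $y_l\in\fm^lC_j^{a-1}$, chosen inductively. The series converges since $C_j^{a-1}$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem C]
Consider the cofibre sequence of cosimplicial spectra
\begin{equation}\label{eq:cofibre}
F^{w+1}(E^{\bullet+1})\to F^w(E^{\bullet+1})\to\gr^w(E^{\bullet+1}).
\end{equation}
By Lemma~\ref{lem:formal}(3), its totalization is $F^{w+1}S^0\to F^wS^0\to\gr^wS^0$. By \eqref{eq:powers}, on $\pi_j$ it induces the short exact sequence
\begin{equation}\label{eq:ses}
0\to\fm^{k+1}C_j^\bullet\to\fm^kC_j^\bullet\to\gr^kC_j\to0,\qquad k=w-j.
\end{equation}

Let $Y$ be one of the three terms of \eqref{eq:cofibre}, let $j$ be a multiple of $q$, and consider the natural maps
\begin{equation}\label{eq:zigzag}
\Tot Y\longleftarrow\Tot\tau_{\geq j}Y\longrightarrow\Tot\Sigma^jH\pi_jY.
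\end{equation}
By Lemma~\ref{lem:sparse}, the Bousfield--Kan spectral sequences of these three totalizations are concentrated in internal degrees divisible by $q$ and in cohomological degrees less than $q$. A nonzero differential would have length greater than $q$, so they collapse, and hence converge completely. For $0\leq a<q$, the only group in stem $j-a$ is $\rmH^a(\pi_jY)$ in all three. Both maps in \eqref{eq:zigzag} are thus isomorphisms on $\pi_{j-a}$, and we obtain
\begin{equation}\label{eq:iso}
\pi_{j-a}F^{j+k}S^0\cong\rmH^a(\fm^kC_j),\qquad
\pi_{j-a}\gr^{j+k}S^0\cong\rmH^a(\gr^kC_j)\qquad(q\mid j,\ 0\leq a<q).
\end{equation}
Every integer is uniquely of the form $j-a$ with such $j$ and $a$. So \eqref{eq:iso} accounts for all groups of the Adams exact couple and, by Lemma~\ref{lem:sparse}, for all nonzero groups of the May exact couple.

It remains to compare the maps. Since \eqref{eq:cofibre} is short exact on homotopy, each of the three functors in \eqref{eq:zigzag} takes it to a cofibre sequence. The last of them gives the long exact cohomology sequence of \eqref{eq:ses}. By naturality, the isomorphisms \eqref{eq:iso} commute with every map of the exact couples which stays within the range $0\leq a<q$. The only other maps are the boundary maps out of $\rmH^{q-1}(\gr^kC_j)$, and this group is zero because $q-1>n^2$.

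The two exact couples are therefore isomorphic, and so are their spectral sequences. Explicitly,
\[
\Ext^{s,t}_{K_*K}(K_*,K_*)\cong\bigoplus_{k\geq0}\Ext_{E_*^\vee E}^{s-k,\,t-k}(E_*,\fm^kE_*/\fm^{k+1}E_*),
\]
the additional grading is $k$, and the Adams differential $d_r$ is the May differential which raises $k$ by $r-1$.
\end{proof}

\begin{example}
Let $n=1$ and $p>2$, and let $i\neq0$ have $p$-adic valuation $\nu$. If $g$ is a topological generator of $\G_1=\Z_p^\times$, then $g-1$ acts on $E_{qi}=\Z_p$ as a unit times $p^{\nu+1}$. Hence $v_1^i$ supports a nonzero Adams differential $d_{\nu+2}$. This recovers the arbitrarily long differentials found in \cite[\S10]{BP}.
\end{example}

\part{Homology of the $K$-local sphere}

In this part, $E$ is associated to the Honda formal group. We study the cosimplicial comodule
\[
D^\bullet=E_*(LE^{\bullet+1}).
\]
Since $LE^{a+1}$ is an $E$-module and $E_*E$ is flat, $D^a$ is the extended comodule $E_*E\otimes_{E_*}C^a$. By (R3) and the invariance of $\fm$, we have
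\begin{equation}\label{eq:modm}
D^\bullet/\fm^k\cong E_*E\otimes_{E_*}C^\bullet/\fm^k\cong E_*(E^{\bullet+1})/\fm^k,
\end{equation}
where the middle term is to be read degreewise. The cobar resolution $E_*\to E_*(E^{\bullet+1})$ is split over $E_*$, so \eqref{eq:modm} is a resolution of $E_*/\fm^k$.

\section{Derived functors of completion}\label{sec:lim}

We compute the cohomology of $D^\bullet$ in two ways. Both the use of the cobar resolution and the compactness argument below follow \cite[\S\S11--12]{BP}.

\begin{lemma}\label{lem:derived}
We have $\rmH^s(D^\bullet)\cong\varprojlim^s_{E_*E}E_*/\fm^k$.
\end{lemma}

\begin{proof}
The functor $E_*E\otimes_{E_*}-$ from modules to comodules is exact and has an exact left adjoint, so it commutes with derived limits. The tower of modules $C^a/\fm^k$ is surjective, with limit $C^a$. Hence the tower of comodules $D^a/\fm^k$ has limit $D^a$ and no higher derived limits. Thus \eqref{eq:modm} is an acyclic resolution of the tower $E_*/\fm^k$, and its limit is $D^\bullet$.
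\end{proof}

\begin{lemma}\label{lem:cts}
We have $D^\bullet\cong\Map_\cts(\G_n^\bullet,E_*E)$.
\end{lemma}

\begin{proof}
By (R3), there is a natural isomorphism $\pi_*(LE^{\bullet+1}\otimes X)\cong\Map_\cts(\G_n^\bullet,E_*X)$ for finite $X$. We want it for $X=E$, which is a filtered colimit of finite spectra. So it suffices to show that, for a compact space $Z$, the functor $\Map_\cts(Z,-)$ preserves filtered colimits of $E_0$-modules, topologized as in the introduction. Finitely generated modules are finitely presented, so we need only check that every continuous map $f\colon Z\to M$ lands in a finitely generated submodule.

If $f$ does not, choose $z_1,z_2,\dots$ in its image, each outside the span of the preceding ones. As $E_0$ is noetherian, a finitely generated submodule contains only finitely many $z_i$. Hence each set $\{z_i\mid i\geq r\}$ is closed in $M$. The preimages of these sets are nested, nonempty, closed subsets of $Z$ with empty intersection, contradicting compactness.
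\end{proof}

\begin{proof}[Proof of Theorem D]
The two lemmas give the isomorphism. Applying $E_*$ to the tower $L\ol E^{\,s}$ gives an exact couple of comodules whose $E_1$-term is the normalization of $D^\bullet$. By (R1) and (R2), there is an $r$ such that all $r$-fold composites in this tower are null. It follows that $E_{r+1}=E_\infty$ vanishes for $s\geq r$, and is the associated graded of a finite filtration of $E_*(LS^0)$.
\end{proof}

\section{The zeroth limit and height one}\label{sec:comp}

Both calculations follow by considering $D^\bullet$ rationally and modulo $p$. The rational K\"unneth isomorphism gives $D^\bullet\otimes\Q\cong C^\bullet\otimes_\Z E_*\otimes\Q$, and hence
\begin{equation}\label{eq:rational}
\rmH^s_\cts(\G_n,E_*E)\otimes\Q\cong\rmH^s_\cts(\G_n,E_*)\otimes_\Z E_*\otimes\Q.
\end{equation}

\begin{proof}[Proof of Theorem E]
By a result of Hopkins, the invariants of $\G_n$ in $E_*$ are $\Z_p$ \cite[Lemma 1.33]{BG}. Thus the map of comodules
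\[
\varphi=\eta_L\cdot\eta_R\colon\Z_p\otimes_\Z E_*\longrightarrow\rmH^0_\cts(\G_n,E_*E)\subseteq E_*E
\]
is a rational isomorphism, by \eqref{eq:rational}. It is injective, since its source is torsion-free. Modulo $p$, the map into $E_*E$ becomes $\eta_R\colon E_*/p\to E_*E/p$, which is split by the multiplication. As $E_*E$ is torsion-free, it follows that $E_*E/\operatorname{im}\varphi$ is torsion-free. The cokernel of $\varphi$ is a torsion subgroup of this quotient, and so vanishes.
\end{proof}

\begin{proof}[Proof of Theorem F]
The case $s=0$ is Theorem~E. As in \cite[\S15]{BP}, we show that the higher groups are rational. The complex $D^\bullet$ is torsion-free. Since $\fm=(p)$, its reduction modulo $p$ is a resolution of $E_*/p$ by \eqref{eq:modm}, and $\rmH^0(D^\bullet)\to E_*/p$ is onto. The long exact sequence now shows that $p$ acts invertibly on $\rmH^s(D^\bullet)$ for $s>0$.

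These groups are therefore given by \eqref{eq:rational}. The group $\G_1=\Z_p^\times$ is a product of $\Z_p$ and a finite group, and acts on $E_{2i}$ by a character which has infinite order unless $i=0$. So $\rmH^s_\cts(\G_1,E_t)\otimes\Q$ is $\Q_p$ for $t=0$ and $s\in\{0,1\}$, and is zero otherwise.
\end{proof}

\end{document}
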